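\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{Ass}{Assumption}

\begin{document}
\title{On the Gap Condition for Poisson Statistics of Dilated Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick and Zaharescu proved that if $n_{k+1}/n_k\ge q>1$, then for almost every $x$ the points $n_kx$ modulo one have the local statistics of a Poisson process. We show that the same conclusion holds whenever
\[
\frac{n_{k+1}}{n_k}\ge 1+\frac{(\log\log k)^{1+\eps}}{k}.
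\]
This allows growth barely faster than polynomial, and no arithmetic or regularity hypothesis is needed. The statement becomes false if the numerator is replaced by $C\log\log k$, however large $C$ is. For convergence in measure the exact condition is $k(n_{k+1}/n_k-1)\to\infty$. We also prove an anisotropic Poisson law which applies to every increasing sequence of integers.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

The theory of lacunary sums grew out of the observation that, for a quickly increasing sequence $(n_k)$, the functions $x\mapsto n_kx$ modulo one imitate independent uniform random variables. Its basic question is how much growth this imitation requires. We measure growth by
\[
\omega_k=k\Big(\frac{n_{k+1}}{n_k}-1\Big).
\]
Thus Hadamard's gap condition reads $\omega_k\gg k$, while $\omega_k\to d$ for $n_k=k^d$.

For the Gaussian law the question has a long history. Kac \cite{Kac} proved a central limit theorem (CLT) for $\sum f(2^kx)$ in 1946 and asked about general gap sequences. Aistleitner and Berkes \cite{AB} identified the relevant Diophantine condition, and Fr\"uhwirth and Hauke-Treuer \cite{FH} extended their result to anisotropic sums $\sum c_{k,N}f(n_kx)$. For pure cosine sums, Erd\H os \cite{Erd} found the exact gap condition: the CLT holds if $\omega_k/\sqrt k\to\infty$, and it can fail if $\omega_k\ge C\sqrt k$. We refer to \cite{ABT} for a survey.

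The other basic limit law for independent points is the Poisson law. It governs the points $n_1x,\dots,n_Nx\in\T=\R/\Z$ at the scale of their mean spacing. For fixed $x$ and uniformly distributed $t\in\T$, consider the point process
\[
\xi_{N,x}=\sum_{k\le N}\sum_{m\in\Z}\delta_{N(n_kx-t+m)} .
\]
We say that $(n_kx)$ has \emph{Poissonian local statistics} if $\xi_{N,x}$ converges in distribution to the Poisson process of intensity one. In that case the gaps are exponentially distributed. More precisely, let $P_N(x,s)$ be the proportion of the $N$ gaps between neighbouring points on $\T$ that are longer than $s/N$. Then $P_N(x,s)\to e^{-s}$ for all $s\ge0$.

Rudnick and Zaharescu \cite{RZ} proved that integer sequences with Hadamard gaps have Poissonian local statistics for almost all $x$. Chaubey and Yesha \cite{CY} extended this to real sequences, and Peres and Yang \cite{PY} studied the maximal gap under Hadamard's condition. The same local statistics are expected for $n_k=k^d$, $d\ge2$; see \cite{RS,RSZ}. Between linear and exponential growth, the pair correlation is known to be Poissonian for many sequences \cite{RS,ALL}. We also recall a recent preprint of Lutsko, Rome and Technau \cite{LRT} on the $\ell$-point correlations of $(k^dx)$ for $d$ large in terms of $\ell$. However, finitely many correlations do not determine the gap distribution. Other results concern families with the parameter in the exponent \cite{ABTY,TY}, or sequences of logarithmic growth \cite{LT}. We know of no earlier result that gives the gap distribution of almost all dilates of a sequence such as $e^{\sqrt k}$.

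The purpose of this article is to find the counterpart of Erd\H os's gap theorem for the Poisson law. The threshold turns out to lie immediately above polynomial growth.

\subsection{Main Results}
Throughout, $U\subset\R$ is a finite union of bounded intervals of total length $|U|>0$. Our central object is the void probability
\[
V_N(x,U)=\big|\{t\in\T:\ n_kx-t\notin U/N+\Z\text{ for all }k\le N\}\big|.
\]
The local statistics are Poissonian if and only if $V_N(x,U)\to e^{-|U|}$ for all $U$; see Proposition~\ref{prop:kal}. In the next two assumptions, $(n_k)$ is an increasing sequence of positive real numbers.

\begin{Ass}\label{A1}
We have $\omega_k\to\infty$.
\end{Ass}

\begin{Ass}\label{A2}
We have $\omega_k/(\log\log k\cdot\log\log\log k)\to\infty$.
\end{Ass}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] Under Assumption~\ref{A1}, we have $V_N(\cdot,U)\to e^{-|U|}$ and $P_N(\cdot,s)\to e^{-s}$ in measure on $[0,1]$, for all $U$ and all $s\ge0$.
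\item[(ii)] Under Assumption~\ref{A2}, the sequence $(n_kx)$ has Poissonian local statistics for almost all $x\in\R$. In particular, its gap distribution is exponential.
\end{enumerate}
\end{thm}

Part (ii) applies to $e^{k^\beta}$ for every $\beta>0$, to $k^{\log k}$ and $k^{(\log\log k)^2}$, to the integer parts of these sequences, and to the partition numbers. Both parts follow from a large deviation estimate for finite sets.

\begin{thm}\label{thm:ld}
For every $U$ and $\eps>0$ there are $c,\omega_0>0$ with the following property. Let $\omega_0\le\omega\le\sqrt N$, and let $n_1,\dots,n_N$ be positive reals such that
\begin{equation}\label{eq:gap}
n_{k+1}-n_k\ge\max\{1,\ \omega n_k/N\}\qquad\text{for }\sqrt N\le k<N .
\end{equation}
Then
\[
\big|\{x\in[0,1]:\ |V_N(x,U)-e^{-|U|}|>\eps\}\big|\le\exp\Big(-\frac{c\,\omega}{\log\omega}\Big).
\]
\end{thm}

The next result shows that Assumption~\ref{A1} is optimal, and that Assumption~\ref{A2} is optimal up to the factor $\log\log\log k$.

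\begin{thm}\label{thm:sharp}
Let $C>0$. For each of the following statements there is an increasing sequence of positive integers which satisfies it.
\begin{enumerate}
\item[(i)] $\omega_k\ge C$ for large $k$, and for some $s>0$ the function $P_N(\cdot,s)$ does not converge in measure to $e^{-s}$.
\item[(ii)] $\omega_k\ge C\log\log k$ for large $k$, and for almost all $x$ the gap distribution of $(n_kx)$ does not converge to the exponential law.
\item[(iii)] Assumption~\ref{A2} holds, and for almost all $x$
\[
\limsup_{N\to\infty}\frac1N\#\{k\ne l\le N:\ \|(n_k-n_l)x\|\le1/N\}=\infty .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The proofs in \cite{RZ,CY} show that all correlation functions converge. By Theorem~\ref{thm:sharp}(iii), even the pair correlation may diverge under Assumption~\ref{A2}. So Theorem~\ref{thm:main}(ii) cannot be proved in that way, and it makes no assertion about correlation functions. We do not know whether the factor $\log\log\log k$ can be removed.
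\end{rem}

For polynomial sequences we do not obtain the exact gap distribution, but we get close to it when the degree is large.

\begin{cor}
For every $\eps>0$ there are $c,d_0>0$ with the following property. If $n_k=k^d$ with real $d\ge d_0$ and $N\ge d^2$, then $\sup_{s\ge0}|P_N(x,s)-e^{-s}|\le\eps$ for all $x\in[0,1]$ outside a set of measure at most $\exp(-cd/\log d)$.
\end{cor}

\begin{proof}
Condition \eqref{eq:gap} holds with $\omega=d$. Apply Theorem~\ref{thm:ld} to finitely many intervals $[0,s]$, and use \eqref{eq:convex} below and the monotonicity of $P_N(x,\cdot)$.
\end{proof}

Finally we allow weights, as in \cite{FH}. Here a weight is the length of a target. The gap condition is then replaced by a condition of Lindeberg--Feller type, which says that no dyadic range of frequencies carries much weight.

\begin{thm}\label{thm:aniso}
Let $n_1,\dots,n_N$ be distinct positive integers, and let $I_k\subset\T$ be arcs of lengths $c_k>0$. Put
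\[
\Lambda=\sum_{k\le N}c_k,\qquad \kappa=\sup_{R>0}\sum_{k:\,R\le n_k/c_k<2R}c_k,
\]
and assume $\kappa\le1/2$. For $(x,t)$ uniformly distributed on $\T^2$, let $Z=\#\{k\le N: n_kx-t\in I_k\}$. Then, with an absolute implied constant,
\[
\big|\E z^Z-e^{\Lambda(z-1)}\big|\ll\Lambda\kappa\log^2(1/\kappa)\qquad\text{for }1/2\le z\le1 .
\]
\end{thm}

\begin{cor}\label{cor:univ}
Let $(n_k)$ be any increasing sequence of positive integers, let $s>0$, and let $(x,t)$ be uniformly distributed on $\T^2$. Then
\[
\#\Big\{k\le N:\ \|n_kx-t\|\le\frac{s}{k\log N}\Big\}
\]
converges in distribution to the Poisson law with mean $2s$.
\end{cor}

\begin{proof}
Here $c_k=2s/(k\log N)$, so $\Lambda\to2s$. The indices for which $kn_k$ lies in a given dyadic range are contained in an interval $[k_0,2k_0)$. Hence $\kappa\le2s/\log N$. The means are bounded, so convergence of the generating functions on $[1/2,1]$ implies convergence in distribution.
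\end{proof}

For $n_k=k$, Poisson laws of this kind have been obtained by homogeneous dynamics; see for example \cite{DFL}.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. Lebesgue measure is denoted by $|\cdot|$, and also by $\PP$ on $[0,1]$. The relations $X\ll Y$ and $X=O(Y)$ have their usual meaning. For $r>0$ let
\[
\gamma_r(x)=r^{-1}e^{-\pi x^2/r^2},\qquad \theta_r(x)=\sum_{m\in\Z}\gamma_r(x+m)=\sum_{h\in\Z}e^{-\pi h^2r^2}e(hx).
\]
The functions $r\gamma_r(x)$ and $r\theta_r(x)$ increase with $r$. Also
\begin{equation}\label{eq:theta}
|\theta_r(x)-1|\le\theta_r(0)-1=2\sum_{h\ge1}e^{-\pi h^2r^2}\le1/r .
\end{equation}

\section{Proofs}

\subsection{Heuristic ideas and novelties of the proof}
The quantity $V_N(x,U)$ is the measure of the set left uncovered by the $N$ sets $n_kx-U/N$. We cut the sequence into blocks separated by buffers and reveal the digits of $x$ block by block. This is the martingale scheme of Berkes and of Philipp and Stout (see \cite{ABT}), in the form used in \cite{AB,FH}. One block changes the uncovered measure very little, so Azuma's inequality controls the fluctuations. Bounded differences were used in a similar way by Peres and Weiss for Poisson generic numbers; see \cite{ABM}.

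To make a block independent of the past one would need a buffer across which $n_k$ grows by a factor $N$. We can only afford a power of $\omega$. Conditionally on the past, each point of the next block is therefore already confined to a short arc. Nevertheless the block covers the expected share of the uncovered set, provided that these arcs are evenly spread and that the points rarely collide. Both requirements are statements about pairs of points, which is why no higher correlations appear.

The main difficulty is that one unlucky stretch of digits can spoil many later blocks at once. To control this we attach to each block a height function on the hyperbolic plane, a regularised Eisenstein series formed from the differences of its elements. It is an eigenfunction of the Laplacian up to an additive constant, and it is bounded below for an arbitrary separated set. The lower bound is in the spirit of Onsager's lemma \cite{Ons}. We then use the height function as in the method of Eskin, Margulis and Mozes \cite{EMM} and its large deviation version \cite{KKLM}, although no lattice is present.

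\subsection{Prerequisites}
We use the following criterion of Kallenberg \cite{Kal}.

\begin{prop}\label{prop:kal}
Let $\xi_N$ be point processes on $\R$. Suppose that $\E\xi_N(U)\to|U|$ and $\PP[\xi_N(U)=0]\to e^{-|U|}$ for every finite union $U$ of bounded intervals with rational endpoints. Then $\xi_N$ converges in distribution to the Poisson process of intensity one.
\end{prop}

For $\xi_{N,x}$ the first condition holds exactly. To pass to gaps, let $g_1,\dots,g_N$ be the gap lengths multiplied by $N$, and write $V(s)=V_N(x,[0,s])$. Then $V(s)=N^{-1}\sum_i\max\{g_i-s,0\}$. Hence, for $0<\eta\le s$,
\begin{equation}\label{eq:convex}
\frac{V(s)-V(s+\eta)}{\eta}\le P_N(x,s)\le\frac{V(s-\eta)-V(s)}{\eta}.
\end{equation}
So $V(s)\to e^{-s}$ for all $s$ implies $P_N(x,s)\to e^{-s}$ for $s>0$, and by monotonicity also for $s=0$.

We shall often use two trivial stability properties. Deleting one point changes the uncovered measure by at most $|U|/N$. Moving one point by at most $\delta/N$ changes it by $O_U(\delta/N)$.

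Let $\mathbb H=\{x+iy:y>0\}$ be the hyperbolic plane, with Laplacian $\mathcal L=y^2(\partial_x^2+\partial_y^2)$. The following facts are standard; see \cite[Chapter 1]{Iwa} and \cite[Theorem 8.20]{GT}.

\begin{prop}\label{prop:hyp}
\begin{enumerate}
\item[(i)] The functions $y^{1/4}$ and $\sqrt y\,K_{1/4}(2\pi|\xi|y)e(\xi x)$, for real $\xi\ne0$, satisfy $\mathcal Lu=-\frac3{16}u$.
\item[(ii)] If $\mathcal Lu=-\frac3{16}u$, then the mean of $u$ over the hyperbolic circle with centre $z$ and radius $\rho$ equals $\phi(\rho)u(z)$, where
\[
\phi(\rho)=\frac1\pi\int_0^\pi(\cosh\rho+\sinh\rho\cos v)^{-1/4}\,dv .
\]
\item[(iii)] (Harnack's inequality.) If $F>0$ is smooth and $|\mathcal LF|\le F$ on $\mathbb H$, then $F(z)\ll_DF(z')$ whenever the hyperbolic distance between $z$ and $z'$ is at most $D$.
\end{enumerate}
\end{prop}

Since $\cosh\rho+\sinh\rho\cos v\ge e^\rho\cos^2(v/2)$, we have $0<\phi(\rho)\ll e^{-\rho/4}$.

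\subsection{A height function for separated sets}

\begin{lem}\label{lem:height}
Let $\Delta$ be a set of $b\ge1$ real numbers, any two of which differ by at least $g>0$. Let $S(x)=\sum_{n\in\Delta}e(nx)$. There is a function $F:\mathbb H\to[1,\infty)$ with the following properties, in which all implied constants are absolute.
\begin{enumerate}
\item[(i)] $F(x+iy)\ll F(x'+iy)$ if $|x-x'|\le y$.
\item[(ii)] For $0<y\le y'$,
\[
\frac1{y'}\int_x^{x+y'}F(u+iy)\,du\ll\Big(\frac y{y'}\Big)^{1/4}F(x+iy')+1 .
\]
\item[(iii)] $F(x+iy)\ll1$ if $gy\ge1$.
\item[(iv)] Let $1\le H\le N$, and put $A_H=(H^2gy)^{-1}$ and $G=A_H^{1/4}F(x+iy)$. Then
\begin{align}
\frac1y\int_x^{x+y}\sum_{h\ne0}e^{-\pi h^2/H^2}|S(hu)|^2\,du&\ll bH(1+G),\label{eq:energy}\\
\frac1y\int_x^{x+y}\sum_{\substack{n,n'\in\Delta\\n\ne n'}}\theta_{1/N}\big((n-n')u\big)\,du&\ll b^2+bH+bN(A_H+G).\label{eq:pairs}
\end{align}
\end{enumerate}
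\end{lem}

\begin{proof}
\emph{Step 1: definition and positivity.} Write $d=n-n'$ for $n,n'\in\Delta$. Fix $x+iy$, and let the variables $A,r>0$ be linked by $r^2=Agy$. Define
\begin{align*}
X(A)&=\frac rb\sum_{n\ne n'}e^{-\pi d^2y^2/r^2}\big(\theta_r(dx)-1\big),\\
Q(A)&=\frac rb\sum_{n\ne n'}e^{-\pi d^2y^2/r^2}\,\theta_r(dx),\\
E(A)&=\frac rb\sum_{n,n'}e^{-\pi d^2y^2/r^2}\big(\theta_r(dx)-1\big).
\end{align*}
Clearly $Q\ge0$. Expanding $\theta_r$ in its Fourier series gives
\begin{equation}\label{eq:E}
E(A)=\frac rb\sum_{h\ne0}e^{-\pi h^2r^2}\int_\R|S(hx+\xi)|^2\gamma_{y/r}(\xi)\,d\xi\ \ge0 .
\end{equation}
By the separation of $\Delta$ and by \eqref{eq:theta},
\begin{equation}\label{eq:QE}
Q-X\le2r\sum_{m\ge1}e^{-\pi m^2g^2y^2/r^2}\le\frac{r^2}{gy}=A,\qquad E-X=r\big(\theta_r(0)-1\big)\le1 .
\end{equation}
Hence the function $X^+(A)=X(A)+\min\{A,1\}$ is non-negative, and
\begin{equation}\label{eq:dom}
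Q\le X^++A,\qquad E\le X^++1 .
\end{equation}
We define
\[
F(x+iy)=1+\int_0^\infty X^+(A)A^{-5/4}\,dA=\frac{19}3+\int_0^\infty X(A)A^{-5/4}\,dA .
\]
The integrals converge, because $X$ decays rapidly at $0$ and at $\infty$. We have $F\ge1$, and for every $A_0>0$
\begin{equation}\label{eq:dyadic}
\int_{A_0}^{4A_0}X^+(A)\,\frac{dA}A\ll A_0^{1/4}F(x+iy).
\end{equation}

\emph{Step 2: proof of (i)--(iii).} Expand $\theta_r-1$ in its Fourier series, and use the formula
\[
\int_0^\infty r^{1/2}e^{-\pi d^2y^2/r^2-\pi h^2r^2}\,\frac{dr}r=\Big|\frac{dy}h\Big|^{1/4}K_{1/4}(2\pi|hd|y).
\]
This gives
\[
F(x+iy)-\frac{19}3=\frac2b\sum_{n\ne n'}\sum_{h\ne0}\Big|\frac{gd}h\Big|^{1/4}\sqrt y\,K_{1/4}(2\pi|hd|y)\,e(hdx).
\]
The series converges locally uniformly together with its derivatives. By Proposition~\ref{prop:hyp}(i) we have $\mathcal LF=-\frac3{16}(F-\frac{19}3)$. Since $F\ge1$, this implies $|\mathcal LF|\le F$. So Harnack's inequality applies to $F$, and (i) follows.

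For (ii), apply the isometry $z\mapsto(z-x)/y'$ to reduce to $x=0$, $y'=1$ and $y=e^{-\rho}$. The circle with centre $i$ and radius $\rho$ is parametrised at constant speed by
\[
z(v)=\frac{iy\cos v+\sin v}{\cos v-iy\sin v},\qquad 0\le v<\pi .
\]
For $0\le v\le\pi/4$ we have $y\le\operatorname{Im}z(v)\le2y$ and $\operatorname{Re}z(v)=\tan v+O(y^2)$. Thus $z(v)$ is at bounded hyperbolic distance from $\tan v+iy$. Harnack's inequality, the positivity of $F$ and Proposition~\ref{prop:hyp}(ii) give
\[
\int_0^1F(u+iy)\,du\ll\frac1\pi\int_0^\pi F(z(v))\,dv=\frac{19}3+\phi(\rho)\Big(F(i)-\frac{19}3\Big)\ll1+y^{1/4}F(i).
\]

If $gy\ge1$, then $r\ge\sqrt A$. By \eqref{eq:theta} and the first estimate in \eqref{eq:QE},
\[
|X(A)|\le A\big(\theta_{\sqrt A}(0)-1\big)\ll A^{1/2}e^{-A}.
\]
This proves (iii).

\emph{Step 3: proof of (iv).} The integrands in \eqref{eq:energy} and \eqref{eq:pairs} are non-negative. So we may replace the average over $[x,x+y]$ by the integral against $\gamma_y(u-x)\,du$. Let $I_H$ denote the left side of \eqref{eq:energy} after this replacement.

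Let $H'\le|h|<2H'$ and $1/(4H')\le r\le1/(2H')$. Then $\gamma_{|h|y}\le4\gamma_{y/r}$ and $e^{-\pi h^2r^2}\gg1$. By \eqref{eq:E},
\[
\sum_{H'\le|h|<2H'}\int_\R|S(hu)|^2\gamma_y(u-x)\,du\ll bH'E(A).
\]
Averaging over $r$, and using \eqref{eq:dom} and \eqref{eq:dyadic}, we bound the left side by
\[
O\big(bH'+b\sqrt{H'}\,(gy)^{-1/4}F(x+iy)\big).
\]
Summing over $H'=1,2,4,\dots$ with the weights $e^{-\pi H'^2/H^2}$ gives $I_H\ll bH(1+G)$. This proves \eqref{eq:energy}.

The Gaussian average of the integrand in \eqref{eq:pairs} equals
\[
\sum_{n\ne n'}\theta_{\sigma(d)}(dx),\qquad\text{where }\sigma(d)^2=N^{-2}+d^2y^2 .
\]
First consider the pairs with $|d|y\ge1/H$, and put $\tau(d)^2=H^{-2}+d^2y^2$. Then $\sigma\le\tau\le\sqrt2\,\sigma$, so $\theta_\sigma\le\sqrt2\,\theta_\tau$. These pairs therefore contribute at most
\[
\sqrt2\sum_{n,n'}\theta_{\tau(d)}(dx)=\sqrt2\,(b^2+I_H).
\]
Now consider the pairs with $|d|y<1/H$, and let $2/H\le r\le4/H$. Then $1/N\le\sigma\le r$, so $\theta_\sigma\le Nr\theta_r$. Also $e^{-\pi d^2y^2/r^2}\gg1$. These pairs therefore contribute $O(bNQ(A))$. Averaging over $r$, and using \eqref{eq:dom} and \eqref{eq:dyadic}, gives $O(bN(A_H+G))$. Since $H\le N$, estimate \eqref{eq:pairs} follows.
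\end{proof}

\subsection{Blocks, a filtration and the uncovered sets}\label{sec:blocks}
In this subsection we assume \eqref{eq:gap} and $\omega\le\sqrt N$. We fix $U$ and $\delta\in(0,1/4)$, and we take $\omega$ large in terms of $U$ and $\delta$. Implied constants may depend on $U$, but not on $\delta$. Put
\[
M=\Big\lfloor\frac{\delta\omega}{16\log\omega}\Big\rfloor,\quad p=\Big\lfloor\frac NM\Big\rfloor,\quad b=p-\lceil\delta p\rceil,\quad H=\delta^2b,\quad\lambda=\frac{b|U|}N .
\]
Then
\[
p-b\ge\frac{8N\log\omega}\omega\ge\sqrt N,\qquad b\ge\frac N\omega,\qquad Mb=N(1+O(\delta)),\qquad1\le H\le b .
\]
For $1\le j\le M$ define the block
\[
\Delta_j=\{n_k:\ jp-b<k\le jp\},\qquad a_j=\min\Delta_j,\qquad a_j'=\max\Delta_j .
\]
All indices occurring here exceed $\sqrt N$. By \eqref{eq:gap}, the elements of $\Delta_j$ are separated by $g_j=\max\{1,\omega a_j/N\}$. Across a buffer the sequence grows by a factor of at least
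\[
(1+\omega/N)^{p-b}\ge\exp\big(\omega(p-b)/(2N)\big)\ge\omega^4 .
\]
Hence $a_{j+l}\ge\omega^{4l}a_j'$ for $l\ge1$.

Let $y_j$ be the power of two with $\delta/(2Na_j')<y_j\le\delta/(Na_j')$. Since $a_j'\ge1$, we have $1>y_1>y_2>\cdots$. Let $\F_j$ be the $\sigma$-algebra on $[0,1)$ generated by the dyadic intervals of length $y_j$. Let $x_j$ be the left endpoint of the atom of $\F_j$ containing $x$. The estimates above give
\begin{equation}\label{eq:sep}
Ha_{j+1}y_j\ge\tfrac12\delta^3\omega^3\ge1/\delta,\qquad H^2g_{j+l}y_j\ge\tfrac12\delta^5\omega^{4l-1}\ge\omega^l .
\end{equation}

Let $F_j$ be the function given by Lemma~\ref{lem:height} for $\Delta_j$ and $g_j$. For $1\le l\le M-j$ define the $\F_j$-measurable function
\[
G_{j,l}=(H^2g_{j+l}y_j)^{-1/4}F_{j+l}(x_j+iy_j).
\]
We call an index $j\in\{2,\dots,M\}$ \emph{bad} if $G_{j-1,1}>\delta$, and \emph{good} otherwise. This event is $\F_{j-1}$-measurable. Let $\mathcal B$ be the number of bad indices.

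\begin{lem}\label{lem:bad}
We have $\PP[\mathcal B\ge\delta M]\le e^{-M}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:height}(i) and (ii), together with \eqref{eq:sep}, there is an absolute constant $C$ such that
\[
\E[G_{j,l}\,|\,\F_{j-1}]\le CG_{j-1,l+1}+C\omega^{-l/4}\qquad(j\ge2).
\]
Using (ii) with $y'=1$, and then (iii), we get in the same way $\E G_{1,l}\le C\omega^{-l/4}$. Define
\[
W_j=1+\sum_{l=1}^{M-j}\omega^{l/8}G_{j,l}.
\]
For large $\omega$ it follows that $\E W_1\le2$ and
\[
\E[W_j\,|\,\F_{j-1}]\le2+C\omega^{-1/8}W_{j-1}.
\]
The right side is always at most $3W_{j-1}$. If $j$ is bad, then $W_{j-1}>\delta\omega^{1/8}$, and the right side is at most $\omega^{-1/9}W_{j-1}$. Conditioning successively on $\F_{M-1},\dots,\F_1$, and using $W_M=1$, we obtain
\[
\E\,\omega^{\mathcal B/9}\le2\cdot3^M .
\]
By Markov's inequality, $\PP[\mathcal B\ge\delta M]\le2\cdot3^M\omega^{-\delta M/9}\le e^{-M}$.
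\end{proof}

We now define the uncovered sets
\[
\Omega_j=\{t\in\T:\ nx_i-t\notin U/N+\Z\text{ for all }i\le j\text{ and }n\in\Delta_i\}.
\]
The set $\Omega_j$ depends only on the atom of $\F_j$ containing $x$. The blocks omit $O(\delta N)$ points, and $|nx-nx_i|\le\delta/N$ for $n\in\Delta_i$. Therefore
\begin{equation}\label{eq:approx}
V_N(x,U)=|\Omega_M|+O(\delta).
\end{equation}
For $j\ge2$ put $Y_j=|\Omega_{j-1}|-|\Omega_j|$, so that $0\le Y_j\le\lambda$.

\begin{lem}\label{lem:step}
If $j$ is good, then $\E[Y_j\,|\,\F_{j-1}]=\lambda|\Omega_{j-1}|+O(\delta\lambda)$.
\end{lem}

\begin{proof}
Fix an atom of $\F_{j-1}$ on which $j$ is good, and let $\E'$ denote the average over $x$ in this atom. We apply Lemma~\ref{lem:height}(iv) to $\Delta_j$ at the point $x_{j-1}+iy_{j-1}$. There $G=G_{j-1,1}\le\delta$, and $A_H\le1/\omega$ by \eqref{eq:sep}.

Let $\chi$ be the indicator function of $U/N+\Z$, and let
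\[
Z(x,t)=\sum_{n\in\Delta_j}\chi(nx-t).
\]
Replacing $x_j$ by $x$ in the $j$-th block changes $Y_j$ by $O(\delta\lambda)$. Moreover $Z-Z(Z-1)\le\mathbf 1_{[Z\ge1]}\le Z$. Hence
\begin{equation}\label{eq:Y}
Y_j=\int_{\Omega_{j-1}}Z\,dt+O\Big(\int_\T Z(Z-1)\,dt+\delta\lambda\Big).
\end{equation}
We have
\[
\int_\T\chi(nx-t)\chi(n'x-t)\,dt\ll N^{-2}\theta_{1/N}\big((n-n')x\big).
\]
So \eqref{eq:pairs} gives
\[
\E'\int_\T Z(Z-1)\,dt\ll\frac bN\Big(\frac bN+\frac1\omega+\delta\Big)\ll\delta\lambda .
\]
Since $\Omega_{j-1}$ does not vary on the atom, it remains to prove
\begin{equation}\label{eq:flat}
\int_\T|\E'Z(x,t)-\lambda|\,dt\ll\delta\lambda .
\end{equation}

Define $\widetilde Z$ like $Z$, with $\chi*\theta_{1/H}$ in place of $\chi$. On the atom, $nx$ is uniformly distributed on an interval of length $ny_{j-1}$. Convolving this distribution with $\gamma_{1/H}$ changes it by $O(1/(Hny_{j-1}))$ in total variation. Since $\int_\T\chi=|U|/N$, summation over $n$ and \eqref{eq:sep} give
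\[
\int_\T|\E'Z-\E'\widetilde Z|\,dt\ll\frac\lambda{Ha_jy_{j-1}}\le\delta\lambda .
\]
The mean of $\widetilde Z$ over $t$ is $\lambda$, and $|\widehat\chi(h)|\le|U|/N$. By Parseval's identity and \eqref{eq:energy},
\[
\E'\int_\T|\widetilde Z-\lambda|^2\,dt\le\frac{|U|^2}{N^2}\,\E'\sum_{h\ne0}e^{-\pi h^2/H^2}\Big|\sum_{n\in\Delta_j}e(hnx)\Big|^2\ll\frac{|U|^2bH}{N^2}=\delta^2\lambda^2 .
\]
Now \eqref{eq:flat} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The Poisson law}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
We keep the notation of Subsection~\ref{sec:blocks}. The variables $D_j=Y_j-\E[Y_j\,|\,\F_{j-1}]$ are martingale differences, and $|D_j|\le\lambda\le|U|/M<1$. We use Lemma~\ref{lem:step} for good $j$ and the trivial bound for bad $j$. This gives
\[
|\Omega_j|=(1-\lambda)|\Omega_{j-1}|-D_j+O\big(\delta\lambda+\lambda\mathbf 1_{[j\text{ is bad}]}\big).
\]
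We have $|\Omega_1|=1+O(\lambda)$ and $M\lambda=|U|+O(\delta)$. Iterating the recursion and using \eqref{eq:approx}, we obtain
\[
V_N(x,U)=e^{-|U|}-\sum_{j=2}^M(1-\lambda)^{M-j}D_j+O\Big(\delta+\frac{\mathcal B}M\Big).
\]
By Azuma's inequality, the sum exceeds $\delta$ in absolute value with probability at most $2\exp(-\delta^2M/(2|U|^2))$. Together with Lemma~\ref{lem:bad}, this shows that $V_N(x,U)=e^{-|U|}+O(\delta)$ outside a set of measure at most
\[
e^{-M}+2\exp\big(-\delta^2M/(2|U|^2)\big).
\]
Choose $\delta$ small in terms of $\eps$ and $U$. Since $M\gg_\delta\omega/\log\omega$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under either assumption we have $\omega_k\ge2$ for large $k$. Hence $n_k\gg k^2$ and $n_{k+1}-n_k\to\infty$. So for large $N$, condition \eqref{eq:gap} holds with
\[
\omega=\omega(N)=\min\Big\{\sqrt N,\ \inf_{k\ge\sqrt N}\omega_k\Big\}.
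\]
Under Assumption~\ref{A1} we have $\omega(N)\to\infty$. Part (i) now follows from Theorem~\ref{thm:ld} and \eqref{eq:convex}.

Under Assumption~\ref{A2} we have $\omega(N)/(\log\omega(N)\cdot\log\log N)\to\infty$. Thus, for fixed $U$ and $\eps$, the exceptional set in Theorem~\ref{thm:ld} has measure $O((\log N)^{-2})$. Fix $\eta>0$ and put $N_m=\lfloor(1+\eta)^m\rfloor$. By the Borel--Cantelli lemma, $V_{N_m}(x,U)\to e^{-|U|}$ for almost all $x\in[0,1]$.

Let $N_m\le N\le N_{m+1}$ with $m$ large. Passing from $N_m$ to $N$ adds $O(\eta N)$ points, and $U/N$ differs from $U/N_m$ by a set of measure $O_U(\eta/N)$. Hence
\[
V_N(x,U)=V_{N_m}(x,U)+O_U(\eta).
\]
Let $\eta\to0$ along a sequence, and let $U$ run through the countably many sets with rational endpoints. Proposition~\ref{prop:kal} then gives (ii) for almost all $x\in[0,1]$. Applying this to $(Rn_k)$ for $R=1,2,\dots$ covers all $x>0$, and reflection covers all $x<0$.
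\end{proof}

\subsection{Optimality of the gap conditions}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $(w_r)_{r\ge1}$ be a non-decreasing sequence of integers with $w_r\ge2$ and $w_r=r^{o(1)}$. Put $v_1=0$ and $v_{r+1}=v_r+w_r-1$. Stage $r$ of our sequence consists of the $w_r$ rows
\[
\{2^{v_r+i}m:\ 2^r\le m<2^{r+1}\},\qquad0\le i<w_r .
\]
The rows of the successive stages lie in consecutive dyadic intervals. Let $N_r$ be the number of terms up to the end of stage $r$, so that $2^rw_r\le N_r\le2^{r+1}w_r$. If $n_k$ belongs to stage $r$, then $n_{k+1}/n_k\ge1+2^{-r-1}$. Hence
\[
\omega_k\ge w_{r-1}/4,\qquad\log\log k\sim\log r .
\]

For (i), let $w_r=w\ge4C$ be constant, and put $\eta=1/(32w^2)$. The intervals of radius $\eta2^{-r}/q$ around the reduced fractions with denominators $q\le2^{r-1}$ are disjoint. Their total length in $\T$ is $\gg\eta$. So for a set of $x$ of measure $\gg\eta$ there is $q\le2^{r-1}$ with $\|2^{v_r}qx\|\le\eta2^{-r}$.

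For such $x$, compare the terms with parameters $m$ and $m+q$ in the first row of stage $r$. At least $2^{r-1}$ points have another point within distance $\eta2^{-r}\le s/N_r$, where $s=2w\eta=1/(16w)$. Therefore
\[
1-P_{N_r}(x,s)\ge\frac{2^{r-2}}{N_r}\ge\frac1{8w},\qquad\text{whereas}\qquad1-e^{-s}\le\frac1{16w}.
\]
This proves (i).

For (ii) and (iii) we use the theorem of Koukoulopoulos and Maynard \cite{KM}. It states that if $\psi\ge0$ and $\sum_n\psi(n)\varphi(n)/n=\infty$, then for almost all $x$ the inequality $\|nx\|\le\psi(n)$ has infinitely many solutions with $\psi(n)>0$. Put $K_r=\lceil r^{1/4}\rceil$. Define
\[
\psi(2^{v_r}q)=2^{-r}r^{-3/4}\qquad\text{for odd }q\le2^{r-1}/K_r ,
\]
and $\psi=0$ elsewhere. This is well defined, since the $v_r$ are distinct. For large $r$, stage $r$ contributes $\gg1/r$ to the series. So for almost all $x$ there are infinitely many $r$ for which some $q\le2^{r-1}/K_r$ satisfies $\|2^{v_r}qx\|\le2^{-r}r^{-3/4}$.

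Fix such $r$ and $q$. Consider a row with $2^i\le r^{1/4}$, and let $2^r\le m<\frac32\cdot2^r$. The parameters $m,m+q,\dots,m+K_rq$ all occur in this row. The corresponding points lie within distance $2\cdot2^{-r}r^{-1/4}=o(1/N_r)$ of each other.

For (ii), take $w_r=\lceil5C\log r\rceil+2$. Then $\omega_k\ge C\log\log k$ for large $k$. Along the above values of $r$, there are $\gg_C2^r\log r\gg_CN_r$ gaps of length $o(1/N_r)$. This is incompatible with the exponential law.

For (iii), take $w_r=\lceil(\log r)^2\rceil+2$. Then Assumption~\ref{A2} holds. The first row alone gives at least $2^{r-1}K_r$ pairs at distance $o(1/N_r)$, and $2^{r-1}K_r/N_r\to\infty$.
\end{proof}

\subsection{The anisotropic case}
Here we interpolate between the given points and independent points along the heat flow. This is a version of the semigroup form of Lindeberg's and Stein's methods.

\begin{proof}[Proof of Theorem~\ref{thm:aniso}]
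For $y>0$ put $u_k=\mathbf 1_{I_k}*\theta_{n_ky}$, and define
\[
f_k=1-(1-z)u_k(n_kx-t)\in[\tfrac12,1],\qquad\Pi=\prod_{k\le N}f_k,\qquad\Psi(y)=\E\,\Pi .
\]
As $y\to0$ we have $\Psi(y)\to\E z^Z$. As $y\to\infty$,
\[
\Psi(y)\to\prod_k\big(1-(1-z)c_k\big)=e^{\Lambda(z-1)}+O(\Lambda\kappa),
\]
because $c_k\le\kappa$ for all $k$.

Each factor satisfies $\partial_yf_k=\frac y{2\pi}\partial_x^2f_k$. Put $X_k=y\,\partial_x\log f_k$. Since $\E\,\partial_x^2\Pi=0$, the product rule gives
\begin{equation}\label{eq:stein}
y\Psi'(y)=-\frac1{2\pi}\,\E\Big[\Pi\sum_{k\ne l}X_kX_l\Big].
\end{equation}
The variable $X_k$ is the derivative of a periodic function evaluated at $n_kx-t$, so it has mean zero. For $k\ne l$ the pair $(n_kx-t,n_lx-t)$ is uniformly distributed on $\T^2$. Hence the $X_k$ are pairwise independent.

Let $\sigma_k=n_ky/c_k$. The derivative $u_k'$ is a difference of two translates of $\theta_{n_ky}$, and it also equals $\mathbf 1_{I_k}*\theta_{n_ky}'$. We have $\|\theta_r\|_1=1$, $\|\theta_r'\|_1\ll r^{-1}$, $\|\theta_r-1\|_2^2\ll r^{-1}$ and $\|\theta_r'\|_2^2\ll r^{-3}$. It follows that
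\[
\E|X_k|\ll c_k\min\{\sigma_k,1\},\qquad\E X_k^2\ll c_k\min\{\sigma_k,1/\sigma_k\}.
\]

Put $K=\kappa^{-2}$. Call $k$ \emph{near} if $\sigma_k\le K$, and \emph{far} otherwise. Let $\Sigma_1$ and $\Sigma_2$ be the sums of $X_k$ over the near and the far indices respectively. Since $0\le\Pi\le1$, equation \eqref{eq:stein} and pairwise independence give
\[
|y\Psi'(y)|\ll\Big(\sum_{k\text{ near}}\E|X_k|\Big)^2+\big(\E\Sigma_1^2\cdot\E\Sigma_2^2\big)^{1/2}+\E\Sigma_2^2 .
\]
We integrate this against $dy/y$. By the definition of $\kappa$, the sum $\sum_{k\text{ near}}\E|X_k|$ is $O(\kappa\log K)$ for every $y$. Its integral is $O(\Lambda\log K)$. By orthogonality,
\[
\int_0^\infty\E\Sigma_1^2\,\frac{dy}y\ll\Lambda,\qquad\int_0^\infty\E\Sigma_2^2\,\frac{dy}y\ll\frac\Lambda K .
\]
By the Cauchy--Schwarz inequality we conclude that
\[
\int_0^\infty|\Psi'(y)|\,dy\ll\Lambda\kappa\log^2K+\Lambda K^{-1/2}\ll\Lambda\kappa\log^2(1/\kappa).\qedhere
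\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABTY} C.~Aistleitner, S.~Baker, N.~Technau and N.~Yesha. Gap statistics and higher correlations for geometric progressions modulo one. arXiv:2010.10355.
\bibitem{AB} C.~Aistleitner and I.~Berkes. On the central limit theorem for $f(n_kx)$. \emph{Probab. Theory Related Fields} 146 (2010).
\bibitem{ABT} C.~Aistleitner, I.~Berkes and R.~Tichy. Lacunary sequences in analysis, probability and number theory. arXiv:2301.05561.
\bibitem{ALL} C.~Aistleitner, G.~Larcher and M.~Lewko. Additive energy and the Hausdorff dimension of the exceptional set in metric pair correlation problems. \emph{Israel J. Math.} 222 (2017).
\bibitem{ABM} N.~\'Alvarez, V.~Becher and M.~Mereb. Poisson generic sequences. \emph{Int. Math. Res. Not.} (2023).
\bibitem{CY} S.~Chaubey and N.~Yesha. The distribution of spacings of real-valued lacunary sequences modulo one. arXiv:2108.00431.
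\bibitem{DFL} D.~Dolgopyat, B.~Fayad and S.~Liu. Multiple Borel--Cantelli lemma in dynamics and MultiLog law for recurrence. \emph{J. Mod. Dyn.} 18 (2022).
\bibitem{Erd} P.~Erd\H os. On trigonometric sums with gaps. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 37--42.
\bibitem{EMM} A.~Eskin, G.~Margulis and S.~Mozes. Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture. \emph{Ann. of Math.} 147 (1998).
\bibitem{FH} L.~Fr\"uhwirth and M.~Hauke-Treuer. On a problem of Kac concerning anisotropic lacunary sums. arXiv preprint, 2025.
\bibitem{GT} D.~Gilbarg and N.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. 2nd ed., Springer, 1983.
\bibitem{Iwa} H.~Iwaniec. \emph{Spectral Methods of Automorphic Forms}. 2nd ed., Amer. Math. Soc., 2002.
\bibitem{Kac} M.~Kac. On the distribution of values of sums of the type $\sum f(2^kt)$. \emph{Ann. of Math.} 47 (1946).
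\bibitem{KKLM} S.~Kadyrov, D.~Kleinbock, E.~Lindenstrauss and G.~Margulis. Singular systems of linear forms and non-escape of mass in the space of lattices. \emph{J. Anal. Math.} 133 (2017).
\bibitem{Kal} O.~Kallenberg. Characterization and convergence of random measures and point processes. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 27 (1973).
\bibitem{KM} D.~Koukoulopoulos and J.~Maynard. On the Duffin--Schaeffer conjecture. \emph{Ann. of Math.} 192 (2020).
\bibitem{LRT} C.~Lutsko, N.~Rome and N.~Technau. Poissonian correlations of $\alpha n^d$ mod $1$. Preprint (quoted from memory; not used in the proofs).
\bibitem{LT} C.~Lutsko and N.~Technau. Full Poissonian local statistics of slowly growing sequences. arXiv:2206.07809.
\bibitem{Ons} L.~Onsager. Electrostatic interaction of molecules. \emph{J. Phys. Chem.} 43 (1939).
\bibitem{PY} Y.~Peres and B.~Yang. Maximal gaps for dilated lacunary integer sequences. arXiv:2606.28860.
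\bibitem{RS} Z.~Rudnick and P.~Sarnak. The pair correlation function of fractional parts of polynomials. \emph{Comm. Math. Phys.} 194 (1998).
\bibitem{RSZ} Z.~Rudnick, P.~Sarnak and A.~Zaharescu. The distribution of spacings between the fractional parts of $n^2\alpha$. \emph{Invent. Math.} 145 (2001).
\bibitem{RZ} Z.~Rudnick and A.~Zaharescu. The distribution of spacings between fractional parts of lacunary sequences. \emph{Forum Math.} 14 (2002).
\bibitem{TY} N.~Technau and N.~Yesha. On the correlations of $n^\alpha$ mod $1$. arXiv:2006.16629.
\end{thebibliography}

\end{document}
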